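# Unicity of types for supercuspidal representations of $\mathrm{SL}_2$ by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Latham's classification of the types on maximal compact subgroups for supercuspidal representations of $p$-adic $\mathrm{SL}_2$, with $p$ odd. Uniqueness follows from the Kirillov model and the fact that the degree of an irreducible representation of a finite group divides the index of its centre. We also show that the theorem fails over every local field of residual characteristic $2$.

## 1. Introduction

Let $F$ be a nonarchimedean local field whose residue field has $q$ elements and characteristic $p$. Put $G=\mathrm{SL}_2(F)$ and $\tilde G=\mathrm{GL}_2(F)$. All representations are smooth and complex.

Let $\pi$ be an irreducible supercuspidal representation of $G$. An irreducible representation $\tau$ of a compact open subgroup is *typical* for $\pi$ if every irreducible representation of $G$ containing $\tau$ is isomorphic to $\pi$. An *archetype* for $\pi$ is a $G$-conjugacy class of pairs $(\mathscr K,\tau)$ with $\mathscr K$ a maximal compact subgroup and $\tau$ typical.

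**Theorem** (Latham [L1, Theorems 1.1 and 2.4]). *Suppose that $p$ is odd.*

1. *Each maximal compact subgroup of $G$ has, up to isomorphism, at most one representation typical for $\pi$.*
2. *If the depth of $\pi$ is an integer, then $\pi$ has exactly one archetype. If the depth lies in $\frac12+\mathbb Z$, then $\pi$ has exactly two archetypes, which are conjugate under $\tilde G$ but not under $G$.*
3. *The typical representations of a maximal compact subgroup $\mathscr K$ are exactly the representations $\operatorname{Ind}_J^{\mathscr K}\mu$, where $(J,\mu)$ is a Bushnell–Kutzko simple type contained in $\pi$ and $J\subset\mathscr K$.*

### Previous proofs

Unicity of types is due to Henniart [H] for $\mathrm{GL}_2$ and to Paškūnas [P] for supercuspidal representations of $\mathrm{GL}_N$. Latham's proof uses Henniart's theorem, the case analysis inside its proof, and the "intertwining implies conjugacy" theorem. His extension to essentially tame representations of $\mathrm{SL}_N$ [L3] builds on [P].

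There are also arguments in the building. Latham [L2] treats depth zero. Latham and Nevins [LN1] treat toral representations using the Hakim–Murnaghan equivalence theorem, under a depth condition that for $\mathrm{SL}_2$ excludes depth $\frac12$. They give more general criteria in [LN2].

All these proofs start from an explicit inducing datum, decompose $\pi|_{\mathscr K}$ by Mackey theory, and show that each unwanted component occurs in another representation of $G$. In a different direction, Johnson and Weissman [JW] construct a canonical inducing datum for groups of rank one, which is unique among the types they call geometrically minimal.

### What is new

Our proof starts from an arbitrary typical representation $\tau$ of $\mathrm{SL}_2(\mathfrak o)$. The Kirillov model shows that the base-$q$ digits of $2\dim\tau/(q-1)$ record the levels of the unipotent characters in $\tau$. Divisibility forces this number to be $1$, $2$ or $q+1$ times a power of $q$. It follows that $\tau$ is the whole space of vectors fixed by a principal congruence subgroup, and so is unique.

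The argument treats all depths together and constructs no comparison representations. It does not use unicity for $\mathrm{GL}_2$, branching rules, strata, simple characters, or "intertwining implies conjugacy". Part 1 uses no type theory, and parts 2 and 3 use only the existence statement (C) below.

Section 5 is not needed for the theorem. It shows that the hypothesis on $p$ cannot be removed.

Several ingredients have precedents. Casselman [C, Theorem 3] found the pattern of levels in Lemma 2 for the first nonzero space of congruence-fixed vectors in a minimal supercuspidal representation of $\mathrm{GL}_2$; see also [LW, §3]. The new point is that divisibility forces this pattern on *every* typical representation. The multiplicity bound in Lemma 1 is known from Nevins's branching rules [N]; we prove it directly, using what is usually called a Howe vector. Computing Whittaker functionals on a compactly induced representation by Mackey theory is the method of [BH1]. We assume none of these results.

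## 2. Notation and standard facts

Until Section 5, $p$ is odd. Let $\mathfrak o$, $\mathfrak p$, $\varpi$ and $v$ be the ring of integers, its maximal ideal, a uniformizer and the valuation. Fix a character $\psi$ of $F$ that is trivial on $\mathfrak o$ but not on $\mathfrak p^{-1}$. Put
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad t(u)=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix},\quad \eta=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}.$$
Write $N=n(F)$, $N_i=n(\mathfrak p^i)$, $\bar N_i=\bar n(\mathfrak p^i)$ and, for $i\ge1$, $T_i=t(1+\mathfrak p^i)$.

The groups $K=\mathrm{SL}_2(\mathfrak o)$ and $K'=\eta K\eta^{-1}$ represent the two $G$-conjugacy classes of maximal compact subgroups. The principal congruence subgroups of $K$ are $K_i=\bar N_iT_iN_i$. None of these groups depends on the choice of $\varpi$.

For $a\in F$, let $\psi_a$ denote the character $n(x)\mapsto\psi(ax)$ of $N$ or of $N_0$. The *level* of an irreducible representation of $N_0$ or of $K$ is the least $j\geq0$ such that $N_j$ acts trivially.

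We use three standard results.

**(A) The Kirillov model** [JL, §2]. The representation $\pi$ occurs in the restriction of an irreducible supercuspidal representation $\tilde\pi$ of $\tilde G$ (see [BK]). One can realize $\tilde\pi$ on $C_c^\infty(F^\times)$ so that
$$\left(\begin{pmatrix}a&x\\0&1\end{pmatrix}f\right)(y)=\psi(xy)f(ay).$$
Thus $(t(u)f)(y)=\omega(u)^{-1}f(u^2y)$, where $\omega$ is the central character of $\tilde\pi$.

**(B) Supercuspidals split off** [BZ, 2.44]. Every representation of $G$ is the direct sum of a multiple of $\pi$ and a representation with no subquotient isomorphic to $\pi$.

**(C) Existence of simple types** [BK], recalled in [L1, §1]. One can write $\tilde\pi\cong\text{c-Ind}_{\tilde J}^{\tilde G}\Lambda$, where $\tilde J$ normalizes a maximal compact subgroup or an Iwahori subgroup, in such a way that $\pi$ contains a simple type on $J=\tilde J\cap G$. Every simple type contained in $\pi$ compactly induces $\pi$. Conjugates of simple types are simple types.

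We record some immediate consequences of (A). The average of $\psi(-ax)\,n(x)f$ over $x\in\mathfrak p^{-l}$ is the product of $f$ with the characteristic function of $a+\mathfrak p^l$. Hence every $N$-stable subspace of $C_c^\infty(F^\times)$ consists of all the functions supported in some open set. In particular, the space of $\pi$ is
$$V=C_c^\infty(\Omega)$$
for an open set $\Omega\subset F^\times$. The formula for $t(u)$ shows that $\Omega$ is a union of square classes. Since $g\in\operatorname{diag}(\det g,1)\,G$ for every $g\in\tilde G$, we have
$$gV=C_c^\infty\big((\det g)^{-1}\Omega\big).\tag{1}$$

The same average shows that a $\psi_a$-equivariant functional kills every $f$ that vanishes near $a$. So for all $a\in F$, including $a=0$,
$$\dim\operatorname{Hom}_N(V,\psi_a)=\begin{cases}1&\text{if }a\in\Omega,\\0&\text{otherwise.}\end{cases}\tag{2}$$

## 3. Uniqueness

**Lemma 1.** *An irreducible representation $\tau$ of $K$ is typical for $\pi$ if and only if $\text{c-Ind}_K^G\tau\cong\pi$. In that case $\tau$ has level $m\ge1$ and is trivial on $K_m$.*

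*Proof.* The "if" direction is Frobenius reciprocity. Suppose that $\tau$ is typical, of level $m$. It is nontrivial, because it does not occur in the trivial representation of $G$. The conjugates of $N_0$ generate $K$, so $m\geq1$. The kernel of $\tau$ is normal in $K$, so it contains $N_m$, $\bar N_m$ and the elements
$$\bar n(1)\,n(x)\,\bar n(-1)\in\bar N_m\,t(1-x)\,N_m\qquad(x\in\mathfrak p^m).$$
It therefore contains $K_m$.

Apply (B) to $\text{c-Ind}_K^G\tau$. The second summand is finitely generated. If it were nonzero, it would have an irreducible quotient, which would contain $\tau$ and differ from $\pi$. So $\text{c-Ind}_K^G\tau$ is a multiple of $\pi$, and it remains to show that $\dim\operatorname{Hom}_K(\tau,V)\le1$.

Choose a nonzero vector $w$ of $\tau$ on which $N_0$ acts by a character $\psi_a$ with $v(a)=-m$. A $K$-map $\phi:\tau\to V$ is determined by $f=\phi(w)$. By (A), $f$ is supported on $a+\mathfrak o=a(1+\mathfrak p^m)$. Since $T_m$ fixes $f$, we have $f(u^2a)=\omega(u)f(a)$ for $u\in1+\mathfrak p^m$. As $p$ is odd, squaring is surjective on $1+\mathfrak p^m$. So $\phi$ is determined by the number $f(a)$. ∎

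Now let $\tau$ be a typical representation of $K$, of level $m$. By Lemma 1 we may identify it with a subspace $W\subset V$ such that
$$V=\bigoplus_{g\in G/K}gW.\tag{3}$$

The characters of $N_0$ of level $j\ge1$ are the $\psi_a$ with $v(a)=-j$, where $a$ is taken modulo $1+\mathfrak p^j$. Each therefore has a well-defined square class $aF^{\times2}$. Conjugation by $t(\mathfrak o^\times)$ multiplies $a$ by squares of units. So these characters form two *orbits*, distinguished by their square classes, each of size $\frac{q-1}{2}q^{j-1}$.

**Lemma 2.** *The restriction of $W$ to $N_0$ is multiplicity free, and one of the following holds.*

* **(a)** *All its characters have level $m$. All elements of $\Omega$ have valuation congruent to $m$ modulo $2$.*
* **(b)** *Its characters form one orbit of level $m$ and one orbit of level $m-1\ge1$. The set $\Omega$ consists of two square classes, one of even and one of odd valuation.*

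*Proof.* By (3), the Iwasawa decomposition $G=\bigsqcup_{k\in\mathbb Z}N\,t(\varpi^k)K$ and Frobenius reciprocity,
$$\operatorname{Hom}_N(V,\psi_a)\cong\prod_{k\in\mathbb Z}\operatorname{Hom}_{N_0}(W,\psi_{a\varpi^{2k}}).$$
Compare this with (2). The trivial character does not occur in $W$, and no character occurs twice. The orbits that occur correspond bijectively to the square classes in $\Omega$.

Let $e_j\in\{0,1,2\}$ be the number of orbits of level $j$ in $W$, and let $l\geq 1$ be the least level that occurs. Then
$$\dim W=\frac{q-1}{2}\,q^{l-1}S,\qquad S=e_l+e_{l+1}q+\dots+e_mq^{m-l}.$$

The degree of an irreducible representation of a finite group divides the index of its centre [S, §6.5]. Applied to $K/K_m$, this shows that $\dim W$ divides
$$\big|\mathrm{SL}_2(\mathfrak o/\mathfrak p^m)/\{\pm1\}\big|=\frac{q-1}{2}\,(q+1)\,q^{3m-2}.$$
Since $e_l\in\{1,2\}$, the integer $S$ is prime to $p$. Hence $S$ divides $q+1$. Both $e_l$ and $e_m$ are nonzero, so either $l=m$, or $l=m-1$ and $e_l=e_m=1$. ∎

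**Lemma 3.** $W=V^{K_m}$.

*Proof.* Lemma 1 gives $W\subset V^{K_m}$. Put $i=\max(m-2,0)$. By Lemma 2, $W^{N_i}=0$.

Suppose that some $f\in V^{K_m}$ has a nonzero component in a summand $gW$ of (3) with $g\notin K$. The space $V^{K_m}$ is $K$-stable, so by the Cartan decomposition we may assume that $g=t(\varpi^k)$ with $k\ge1$. The group $gN_ig^{-1}=N_{i+2k}$ lies in $K_m$, so it fixes $f$. It stabilizes $gW$ and permutes the other summands, so it fixes the component of $f$ in $gW$. This contradicts $W^{N_i}=0$. ∎

**Proof of part 1.** Let $W_1,W_2\subset V$ be typical representations of $K$, of levels $m_1\le m_2$. Then $W_1\subset V^{K_{m_2}}=W_2$, so $W_1=W_2$. Every maximal compact subgroup is $\tilde G$-conjugate to $K$, so the general case follows on replacing $\pi$ by a conjugate. ∎

## 4. Counting the archetypes

We recall what the Moy–Prasad depth $r$ of $\pi$ [MP] means for $\mathrm{SL}_2$. It lies in $\frac12\mathbb Z_{\ge0}$ and is attained at a vertex of the tree or at the midpoint of an edge. For $i\ge1$, put $K_i'=\eta K_i\eta^{-1}$ and $I_i=\bar N_{i+1}T_iN_i$. Then
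$$r\le i-1\iff V^{K_i}\ne0\ \text{ or }\ V^{K_i'}\neq0,\qquad\qquad r\le i-\tfrac12\iff V^{I_i}\ne0.$$

We keep $W$ and $m$ as in Section 3.

**Lemma 4.** *In case (a), $r=m-1$. In case (b), $r=m-\frac32$, and $\eta V=V$ for a suitable choice of $\varpi$.*

*Proof.* (a) Since $V^{K_m}\neq0$, we have $r\le m-1$. This settles the case $m=1$. If $m\ge2$, then $I_{m-1}$ contains $K_m$ and $N_{m-1}$. So $V^{I_{m-1}}\subset W^{N_{m-1}}=0$ by Lemma 3, and $r=m-1$.

(b) Choose $\varpi$ so that multiplication by $\det\eta=-\varpi$ exchanges the two square classes in $\Omega$. Then $\eta V=V$ by (1). As $W$ is irreducible of level $m$, Lemma 3 gives $V^{K_{m-1}}=W^{K_{m-1}}=0$. Applying $\eta$ gives $V^{K'_{m-1}}=0$. So $r>m-2$.

Let $U=W^{N_{m-1}}$, the sum of the $N_0$-eigenlines of level $m-1$ in $W$. The abelian group $t(\mathfrak o^\times)$ permutes these lines transitively, and its subgroup $T_{m-1}$ preserves each of them. So $T_{m-1}$ acts on $U$ by a single character $\chi$.

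By Lemma 3, $U$ is the space of all vectors in $V$ fixed by $\bar N_m$, $T_m$ and $N_{m-1}$. Conjugation by $\eta$ exchanges $\bar N_m$ with $N_{m-1}$ and inverts every $t(u)$. Hence $\eta U=U$ and $\chi=\chi^{-1}$. Since $T_{m-1}$ is a pro-$p$ group and $p$ is odd, $\chi=1$. Thus $0\neq U\subset V^{I_{m-1}}$, and $r=m-\frac32$. ∎

**Proof of part 2.** By part 1, the number of archetypes is the number of groups among $K$ and $K'$ that have a typical representation.

Let $(J,\mu)$ be any simple type in $\pi$, and let $\mathscr K\supset J$ be a maximal compact subgroup. By (C), $\operatorname{Ind}_J^{\mathscr K}\mu$ compactly induces $\pi$. It is therefore irreducible and typical. After replacing $\pi$ by a $\tilde G$-conjugate, which does not change the depth, we may thus assume that $K$ has a typical representation $W$.

Suppose that $r\notin\mathbb Z$. By Lemma 4 we are in case (b), and we may take $\eta V=V$. Then $\eta W$ is a representation of $K'$ that is typical for $\pi$. So there are exactly two archetypes. They are conjugate by $\eta$, and they are not $G$-conjugate because $K$ and $K'$ are not.

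Suppose that $r\in\mathbb Z$. We are in case (a), so all elements of $\Omega$ have valuation congruent to $r+1$ modulo $2$. If $K'$ had a typical representation for $\pi$, then $K$ would have one for the conjugate representation on $\eta^{-1}V=C_c^\infty(-\varpi\Omega)$, which also has depth $r$. The elements of $-\varpi\Omega$ would then have valuation congruent to $r+1$ as well, which is impossible. So there is exactly one archetype. ∎

**Proof of part 3.** We have just seen that each $\operatorname{Ind}_J^{\mathscr K}\mu$ is typical. If $r\in\mathbb Z$, this accounts for the only archetype.

Suppose that $r\notin\mathbb Z$, and take $\tilde J$ and $J$ as in (C). If $\tilde J$ normalized a maximal compact subgroup, it would lie in the index-two subgroup of $\tilde G$ on which $v\circ\det$ is even. We would then have $C_c^\infty(F^\times)=X\oplus\eta X$ for a $G$-stable subspace $X$. By Section 2, this decomposition comes from a partition of $F^\times$ into two open sets. The irreducible space $V=C_c^\infty(\Omega)$ would lie in one summand, contradicting $\eta V=V$.

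So $\tilde J$ normalizes an Iwahori subgroup, and $J$ lies in an Iwahori subgroup of $G$. Hence $J$ lies in a maximal compact subgroup of each class, and both archetypes are induced from a simple type on $J$. ∎

This completes the proof of the theorem.

## 5. Residual characteristic two

The introduction of [L3] expresses the expectation that its count of archetypes for $\mathrm{SL}_N$, which is at most $N$, holds without a tameness assumption. The following example shows that the count fails when $N=p=2$. As in the examples of Latham and Nevins for $\mathrm{Sp}_4$ [LN1], the cause is an inducing subgroup that fixes several conjugate vertices.

**Proposition.** *If $p=2$, there is an irreducible supercuspidal representation of $G$ for which $K'$ has at least $q+1$ non-isomorphic typical representations. It has at least $q+2$ archetypes.*

*Proof.* Define a character of $K_2/K_4$ by $\theta(h)=\psi\big(\varpi^{-4}(h_{12}+\varpi h_{21})\big)$. For $k=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in K$ and $x\in\mathfrak p^2$, matrix multiplication gives
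$$\theta\big(k\,n(x)\,k^{-1}\big)=\psi\big(\varpi^{-4}(a^2-\varpi c^2)x\big),\qquad \theta\big(k\,\bar n(x)\,k^{-1}\big)=\psi\big(\varpi^{-4}(\varpi d^2-b^2)x\big).$$

One of $a,c$ is a unit, so $v(a^2-\varpi c^2)\le1$ and $\theta$ is nontrivial on $kN_2k^{-1}$. Any element of $K\,t(\varpi^j)\,k^{-1}$ with $j\ge1$ conjugates this group into $K_4$, so it does not intertwine $\theta$. By the Cartan decomposition, the intertwining set of $\theta$ in $G$ is its stabilizer $H$ in $K$.

Let $\mu$ be an irreducible representation of $H$ containing $\theta$. Its restriction to $K_2$ is a multiple of $\theta$, so its intertwining set is also $H$. By the standard criterion ([B]; see also [BH2, 11.4]), $\pi=\text{c-Ind}_H^G\mu$ is irreducible and supercuspidal.

For $k\in H$, the two formulas above give
$$a^2-\varpi c^2\equiv1,\qquad \varpi d^2-b^2\equiv\varpi\pmod{\mathfrak p^2}.$$
The second congruence gives $b\in\mathfrak p$. As $p=2$, the first gives $a\equiv1\pmod{\mathfrak p}$. Then $a^2-1=(a-1)(a+1)\in\mathfrak p^2$, so $c\in\mathfrak p$. Thus $H\subset K_1$.

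For every $k\in K$ we now have $kHk^{-1}\subset K_1\subset K'$. The representation $\tau_k=\operatorname{Ind}_{kHk^{-1}}^{K'}{}^k\mu$ compactly induces $\pi$. So it is irreducible and typical, and by Frobenius reciprocity it occurs exactly once in $\pi$.

Moreover, $\tau_k$ is the Mackey summand of $\pi|_{K'}$ attached to the double coset $K'kH=K'k$. There are $[K:K\cap K']=q+1$ such double cosets, so we obtain $q+1$ pairwise non-isomorphic typical representations of $K'$. They give distinct archetypes because $K'$ is its own normalizer in $G$. The pair $(K,\operatorname{Ind}_H^K\mu)$ gives one more. ∎
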